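# The Hausdorff spectrum of the principal projections of planar Mandelbrot measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho$ be the projection of a planar Mandelbrot measure $\mu$ on a coordinate axis, and let $\nu=\mathbb E\rho$. We compute the whole Hausdorff spectrum of $\rho$, almost surely and for all exponents at once. We obtain its $L^q$-spectrum for every $q>0$, and for $q<0$ in the main cases. To the left of $\dim\rho$, the Hausdorff spectrum of $\rho$ is the maximum of those of $\mu$ and $\nu$. Thus the multifractal formalism fails at the first order phase transitions found by Barral and Feng, contrary to one assertion of their theorem. The decreasing part of the spectrum can be discontinuous, and it can be random.

## 1. Introduction

Mandelbrot measures are obtained by multiplying independent random weights along an $m$-adic grid. Kahane and Peyrière [KP] determined when they are non-degenerate and which moments they have. Their multifractal analysis was completed by Attia and Barral [AB].

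The projection $\rho$ of a planar Mandelbrot measure $\mu$ on an axis is harder to analyse, because all the squares of a column overlap exactly. Barral and Feng [BF, Theorem 3.6] computed its $L^q$-spectrum $\tau$ on an interval $[0,\widetilde q_c)$, and beyond it in one case. They also stated that the multifractal formalism holds almost surely at each fixed $\alpha\in(\tau'(\widetilde q_c-),\tau'(0+)]$, and conjectured that it holds at all these $\alpha$ simultaneously [BF, Remark 3.11]. The later work on these projections that we know of [BF2, BJ, BBr] concerns dimension and absolute continuity.

We determine the Hausdorff dimension of every level set of the local dimension of $\rho$, on a single event of full probability (Theorem 3.1). No moment of order larger than one is assumed. We deduce that $\tau=\min(\tau_\mu,\tau_\nu)$ on all of $[1,\infty)$, where $\nu=\mathbb E\rho$ (Theorem 3.2). We also settle the conjecture. Under the assumptions of [BF], the formalism holds simultaneously on the increasing part of the spectrum, except in the intervals $(\tau'(q+),\tau'(q-))$, where it fails everywhere (Corollary 3.3). So [BF, Theorem 3.6(2)] needs correction in these intervals. Negative $q$ are treated in Theorem 3.4.

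Several ideas come from earlier work. Slowly changing constructions are used in [AB] to reach all exponents at once. Union bounds over all columns go back to Falconer and Grimmett [FG]. Discarding points of too small local dimension by a dimension comparison is taken from [BF]. Our treatment of sparsely populated columns is modelled on the lower deviation theory of Bansaye and Böinghoff [BB]. Non-concave spectra of deterministic measures with overlaps were found by Testud [T].

As in [BF], we work on symbolic spaces. Section 2 sets the notation, Section 3 states the results and Section 4 gives examples. Sections 5 to 8 contain the proofs. They rely on four uniform estimates, established in Section 9.

## 2. Preliminaries

### 2.1. Multifractal formalism

Fix $m\ge2$ and write $\log=\log_m$. In $\Sigma=\{0,\dots,m-1\}^{\mathbb N}$, a cylinder $[u]$ has diameter $m^{-|u|}$, and $x_{|n}$ is the prefix of $x$ of length $n$. Zero terms are omitted from all sums of powers. For a finite measure $\rho$ set
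$$\tau_{\rho,n}(q)=-\frac1n\log\sum_{|u|=n}\rho([u])^q,\qquad \tau_\rho=\liminf_n\tau_{\rho,n},$$
$$E(\rho,\alpha)=\Big\{x:\ -\tfrac1n\log\rho([x_{|n}])\to\alpha\Big\}.$$
We write $\Theta^*(\alpha)=\inf_q(q\alpha-\Theta(q))$. A negative dimension means that the set is empty. A covering argument gives
$$\dim_HE(\rho,\alpha)\le q\alpha-\limsup_n\tau_{\rho,n}(q)\qquad(q\in\mathbb R).\tag{2.1}$$
The multifractal formalism holds at $\alpha$ if $\dim_HE(\rho,\alpha)=\tau_\rho^*(\alpha)$.

We use two classical facts. The first is Lagrange duality. If $\Theta$ is concave, upper semicontinuous and finite near $0$, with $\Theta(0)<0$, then for $\theta_0>0$,
$$\min\{q\alpha-\theta_0\Theta^*(\alpha):\Theta^*(\alpha)\ge0\}=\sup_{\theta\ge\theta_0}\theta\,\Theta(q/\theta).\tag{2.2}$$
The second is Cramér's theorem [DZ, §6.1]. Let $\Lambda$ be a non-zero finite measure on $\mathbb R^k$, and put $L(q)=\log\int m^{-q\cdot t}d\Lambda(t)$ and $J(a)=\inf_q(q\cdot a+L(q))$. Then $\liminf\frac1n\log\Lambda^{*n}(nU)\ge J(a)$ for every open $U\ni a$. Moreover $L(q)=\sup_a(J(a)-q\cdot a)$.

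### 2.2. Mandelbrot measures

Let $W=(W_{i,j})_{0\le i,j<m}$ be a non-negative random vector, and set
$$T(q)=-\log\mathbb E\sum_{i,j}W_{i,j}^q,\quad p_i=\mathbb E\sum_jW_{i,j},\quad I=\{i:p_i>0\},\quad N_i=\#\{j:W_{i,j}>0\}.$$
Our only standing assumptions are
$$T(1)=0,\qquad D:=T'(1-)>0,\qquad T\text{ is finite near }0,\qquad \#I\ge2.$$
Let $\mathcal D=\{T>-\infty\}$.

Take independent copies $W(u,v)$ of $W$, indexed by pairs of words of equal length. Let $\mathcal F_n=\sigma(W(u,v):|u|<n)$ and $Q(u,v)=\prod_{k\le|u|}W_{u_k,v_k}(u_{|k-1},v_{|k-1})$. The Mandelbrot measure is given by
$$\mu([u]\times[v])=Q(u,v)Y(u,v).$$
The $Y(u,v)$ of generation $n$ are independent copies of $Y=\|\mu\|$, independent of $\mathcal F_n$. From now on $\rho$ is the projection of $\mu$ on the first factor, $E(\alpha)=E(\rho,\alpha)$, and $\nu$ is the Bernoulli measure with weights $p=(p_i)$.

One has $\mathbb EY=1$, and $\mathbb EY^s<\infty$ if $s>1$ and $T(s)>0$ [KP, DL]. Almost surely, $Y>0$ if and only if every generation contains a pair with $Q>0$ [BF, Proposition A.1]. Finally (see the Appendix),
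$$\gamma:=\sup\{c:\mathbb E(Y^{-c};Y>0)<\infty\}>0.\tag{2.3}$$

A *cell* is a pair $(u,v)$ with $Q(u,v)>0$. Its *weight* is $Q(u,v)$ and its *column* is $u$. Let $N(u)$ be the number of cells in column $u$. Let $Z(u)$, $M(u)$ and $\underline M(u)$ be the sum, the maximum and the minimum of their weights.

By the *first moment bound* we mean that non-negative variables $X_n$ almost surely satisfy $X_n\le n^2\mathbb EX_n$ for large $n$. It gives a constant $C_0$ such that, for large $n$, all non-zero weights and cylinder masses of generation $n$ lie in $[m^{-C_0n},m^{C_0n}]$. In particular $\tau_\rho$ is finite, hence continuous.

### 2.3. Frequencies

For $i\in I$ put $\psi_i(s)=\log\mathbb E\sum_jW_{i,j}^s$. On $[0,1]$, with left derivatives at $1$, define the continuous functions
$$g_i(s)=\psi_i(s)-s\psi_i'(s),\qquad b_i(s)=-\psi_i'(s)-g_i(s).$$
Each $g_i$ is non-increasing.

Let $\mathcal P$ be the set of probability vectors on $I$, and $h(r)=-\sum r_i\log r_i$. Write $\psi_r=\sum r_i\psi_i$ for $r\in\mathcal P$ and $\psi_u=\sum_l\psi_{u_l}$ for a word $u$, and similarly for $g$ and $b$. Set
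$$\mathcal P_+=\{r:\psi_r(0)\ge0\},\qquad G(r,a)=\inf_{s\in\mathcal D}(sa+\psi_r(s)),$$
$$A(r)=\min\Big(-\psi_r'(0),\ \sup_{0<s\le1}\frac{-\psi_r(s)}s\Big).$$

Call $(r,s)\in\mathcal P\times[0,1]$ *optimal* if $g_r(s)=0$, or if $s=1$ and $g_r(1)\ge0$. The derivative of $-\psi_r(s)/s$ is $g_r(s)/s^2$. Hence, for an optimal pair,
$$A(r)=\sup_{0<t\le1}\frac{-\psi_r(t)}t=b_r(s),$$
and the supremum is attained at $s$ if $s>0$. The optimal pairs form a compact set that projects onto $\mathcal P_+$. Where $\psi_r(0)\le0$ we have $A(r)=-\psi_r'(0)$. Thus $A$ is continuous on $\mathcal P$.

The function $G$ is concave and upper semicontinuous, and has the following properties.

- $G(r,\cdot)$ attains its maximum $\psi_r(0)$ only at $-\psi_r'(0)$.
- $G(r,-\psi_r'(s))=g_r(s)$ for $s\in[0,1]$. In particular $G(p,D)=D-h(p)$.
- $G(r,a)\le0$ if $a\le A(r)$.
- $\max_r(h(r)+G(r,a))=T^*(a)$. This follows from $\max_r(h(r)+\psi_r(s))=-T(s)$ by the minimax theorem.

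Let $r(u)$ be the vector of letter frequencies of $u$. The set $\mathcal R(x)$ of limit points of $r(x_{|n})$ is compact and connected. The *type* of a cell $(u,v)$ of generation $n$ is $(r(u),-\frac1n\log Q(u,v))$, and the second coordinate is its *exponent*. The type of a cell relative to an ancestor is defined in the same way.

## 3. Main results

### 3.1. The Hausdorff spectrum

With $\max\emptyset=-\infty$, define
$$f_1(\alpha)=\max\{h(r):r\in\mathcal P_+,\ A(r)=\alpha\},$$
$$f_2(\alpha)=\max\{h(r)+G(r,\alpha):r\in\mathcal P,\ A(r)\ge\alpha\}.$$
The first function describes fibres that behave typically given their frequencies. The second describes fibres dominated by one ray.

A third contribution comes from columns with boundedly many cells. Let
$$I_0=\{i\in I:\mathbb P(N_i=0)>0\},\qquad I_1=I\setminus I_0.$$
If $I_0\ne\emptyset$, put $z=\min_{i\in I_0}\mathbb P(N_i=0)$ and
$$\Theta_0(q)=-\sup_{n\ge1}\frac1n\log\mathbb E\sum_{|u|=n,\ u_1\in I_0}z^{N(u)-1}\sum_vQ(u,v)^q.$$
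For $k\ge1$, with $\omega_i(q)=\mathbb E(\sum_jW_{i,j}^q;N_i=1)$, put
$$\Theta_k(q)=\begin{cases}-\log\sum_{i\in I_1}\omega_i(q/k)^k,&q\le0,\\[2pt] -\log\sum_{i\in I_1}\omega_i(q)\,\omega_i(0)^{k-1},&q\ge0.\end{cases}$$
We have $\Theta_0\ge T$, and $\Theta_0=-\infty$ outside $\mathcal D$ (take $n=2$). By Hölder's inequality, $T\le\Theta_1\le\Theta_2\le\cdots$.

Let $\Omega_0$ be the event that, for some $K$, infinitely many words satisfy $1\le N(u)\le K$. Let $\kappa=\lim_n\min_{u\in I_1^n}N(u)$, which is a non-decreasing limit, with $\kappa=\infty$ if $I_1=\emptyset$. Define a random set $\mathcal K$ with at most two elements: it contains $0$ if $I_0\neq\emptyset$ and $\Omega_0$ occurs, and it contains $\kappa$ if $\kappa<\infty$. Set
$$f=\max\Big(f_1,\ f_2,\ \max_{k\in\mathcal K}\Theta_k^*\Big).$$
If all weights are positive, then $\mathcal K=\emptyset$.

**Theorem 3.1.** *Almost surely on $\{\mu\ne0\}$, the following holds for all $\alpha\in\mathbb R$. If $f(\alpha)<0$ then $E(\alpha)=\emptyset$. If $f(\alpha)>0$ then*
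$$\dim_HE(\alpha)=f(\alpha).$$
*If $f(\alpha)=0$ then $\dim_HE(\alpha)\le0$, and $E(\alpha)\neq\emptyset$ except possibly when $\max(f_1,f_2)(\alpha)<0$ and $\Theta_k(0)=0$ for some $k\in\mathcal K$.*

### 3.2. The $L^q$-spectrum and the multifractal formalism

For $q>0$, the $L^q$-spectrum of $\mu$ is $\tau_\mu(q)=\sup_{0<s\le q}qT(s)/s$ [AB]. The proofs use only this formula. Also $\tau_\nu(q)=-\log\sum p_i^q$. Put $D_0=\min(D,h(p))$ and
$$\tau(q)=\begin{cases}-\min_{q\le s\le1}\log\sum_{i\in I}m^{q\psi_i(s)/s},&0<q\le1,\\ \min(\tau_\mu(q),\tau_\nu(q)),&q\ge1.\end{cases}$$

**Theorem 3.2.** *Almost surely on $\{\mu\ne0\}$:*

1. *$\tau_{\rho,n}(q)\to\tau(q)$ for all $q>0$;*
2. *$\dim_HE(\alpha)=\max(T^*(\alpha),\tau_\nu^*(\alpha))$ for all $\alpha\le D_0$;*
3. *the multifractal formalism holds at all $\alpha\in[D_0,\tau'(0+)]$.*

**Corollary 3.3.** *Suppose that $\tau_\mu$ is differentiable on $(0,\infty)$, as it is under the assumptions of [BF, Theorem 3.6]. Almost surely on $\{\mu\neq0\}$, the set of $\alpha\le\tau'(0+)$ at which the multifractal formalism fails is exactly $\bigcup_{q>1}(\tau'(q+),\tau'(q-))$.*

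For $q<0$ let $\tau_1(q)=\min_{r\in\mathcal P_+}(qA(r)-h(r))$, with $\min\emptyset=+\infty$.

**Theorem 3.4.**

1. *Almost surely on $\{\mu\ne0\}\setminus\Omega_0$, for all $q<0$,*
$$\lim_n\tau_{\rho,n}(q)=\tau_1(q)=-\sup_{0<s\le1}\log\sum_{i\in I}m^{q\psi_i(s)/s}.$$
2. *Suppose that $\mathbb P(N_i=0)\mathbb P(N_i=1)>0$ for some $i$, and that $\Theta_0(0)\ne0$. Almost surely on $\Omega_0$, for all $q<0$,*
$$\tau_\rho(q)=\min\Big(\tau_1(q),\ \sup_{\max(q,-\gamma)\le s<0}\frac qs\,\Theta_0(s)\Big).$$

## 4. Examples and remarks on phase transitions

**Example 4.1 (A first order transition).** Let $W_{i,j}=m^{-2}e^{\beta\mathcal N_{i,j}-\beta^2/2}$, with independent standard Gaussian variables $\mathcal N_{i,j}$. Suppose that $q_0=2\ln(m)/\beta^2\in(1,2)$. Then $T(q)=(q-1)(2-q/q_0)$, and $\tau'$ jumps from $1$ to $1/q_0$ at $q_0$. For $1/q_0<\alpha<1$, Theorem 3.2 gives
$$\dim_HE(\alpha)=T^*(\alpha)=\tau_\rho^*(\alpha)-\frac{q_0}4\Big(\alpha-\frac1{q_0}\Big)^2.$$

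For such exponents, [BF, §8.3] alternates two families of weights on blocks of sublinear length. One family multiplies the number of relevant cells in a column, and the other reduces it. The upper bounds for local dimensions given there take only the first effect into account.

**Example 4.2 (A jump in the decreasing part).** Take $m=3$ and $W_{i,j}=p_1/3$ for $i=1,2$. Let $W_{0,j}=p_0V_j$, where the $V_j$ are i.i.d. lognormal with mean $1/3$, and $g_0(1)$ is negative and close to $0$. Then $D>0$, and $A$ is a convex function of $t=r_0$ alone. The number $\Delta=A(1)+\log p_0$ is positive and depends only on the law of $V_j$.

Choose $p_0=3^{\Delta-\varepsilon}p_1$. Then $A(1)=A(0)+\varepsilon$, while $A(t)=A(0)-t(\Delta-\varepsilon)$ for small $t$. So $A(t)>A(0)$ forces $t\ge1-O(\varepsilon)$. Hence $f(A(0))\ge\log2$, whereas on $(A(0),A(0)+\varepsilon]$ the function $f$ is non-negative and uniformly small as $\varepsilon\to0$. Since $\tau_\rho^*$ is concave, the formalism fails just to the right of $A(0)$.

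**Example 4.3 (A random spectrum).** Take $m=3$. With probability $1/2$, all nine weights equal $1/6$. Otherwise each column has one weight $1/6$ and two zeros. Here $A\equiv1$ and $\Theta_k(q)=q\log6+k\log2-1$. So $E(\log6)$ has dimension $\log(3/2)$ if $\kappa=1$, and is empty otherwise. Both events have positive probability.

## 5. Proof of Theorem 3.1: Lower bound

### 5.1. Uniform estimates and first consequences

The next four propositions are proved in Section 9.

**Proposition 5.1.** *For each $\varepsilon>0$ there is $K$ such that, almost surely for large $n$, if $u\in I^n$ and $N(u_{|l})\ge K$ for $k\le l\le k'$, then*
$$\Big|\log\frac{N(u_{|k'})}{N(u_{|k})}-\sum_{l=k+1}^{k'}\psi_{u_l}(0)\Big|\le\varepsilon n.$$

**Proposition 5.2.** *Let $S\subset[0,1)$ be finite and $\varepsilon>0$. Almost surely for large $n$, the following holds for all $u\in I^n$, $k\le n$ and $s_{k+1},\dots,s_n\in S$. If*
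$$\log N(u_{|k})+\sum_{l=k+1}^{k'}g_{u_l}(s_l)\ge\varepsilon n\qquad(k\le k'\le n),$$
*then $\log\rho([u])\ge\log\underline M(u_{|k})-\sum_{l>k}b_{u_l}(s_l)-\varepsilon n$.*

**Proposition 5.3.** *Put $H_s(u)=\max_{0\le k\le|u|}M(u_{|k})\,m^{(\psi_u(s)-\psi_{u_{|k}}(s))/s}$. Almost surely, for every $s\in(0,1]$, uniformly in $u\in I^n$,*
$$Z(u)\le m^{o(n)}H_s(u),\qquad\rho([u])\le m^{o(n)}\max\big(H_s(u),\max_v\mu([u]\times[v])\big).$$

**Proposition 5.4.** *Almost surely, every $x\in E(\alpha)$ with $\alpha>0$ has an increasing sequence of "regular times" $n$, whose consecutive ratios tend to $1$, and non-empty sets $V_n$ of cells in column $x_{|n}$, such that*
$$\max_{V_n}Q\le m^{-n\alpha+o(n)},\qquad\sum_{V_n}Q\ge m^{-n\alpha-o(n)}.$$
*If $\#I_1\ge2$, then $V_n$ consists of all the cells of the column.*

For a compact set $C\subset\mathcal P\times\mathbb R$, let $X(C)$ be the set of $x$ such that, along some subsequence, the columns $x_{|n}$ contain cells whose types converge to a point of $C$.

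**Lemma 5.5.** *Almost surely, for all compact sets $C$, all $r$, $a$ and all $s\in(0,1]$:*

1. *$\dim_H\{x:\mathcal R(x)\cap C\neq\emptyset\}\le\max_Ch$, if $C\subset\mathcal P$;*
2. *$\dim_HX(C)\le\max_C(h+G)$, if $C\subset\mathcal P\times\mathbb R$;*
3. *the set of $x$ with $r(x_{|n})\to r$ at which $\rho$ has lower local dimension at most $a$ has dimension at most $h(r)+sa+\psi_r(s)$.*

*Proof.* There are polynomially many frequency vectors in generation $n$, and at most $m^{nh(r)}$ words with vector $r$. This gives (1).

For (2), apply the first moment bound to the number of cells of generation $n$ with type in $U$, for every open box $U$ with rational sides. Let $d>\max_C(h+G)$. Each point of $C$ lies in such a box on which $\sup(h(r)+sa+\psi_r(s))<d$ for some $s\in\mathcal D$. For this box the expected number is eventually at most $m^{nd}$. Finitely many boxes cover $C$, and (2) follows.

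Part (3) is proved in the same way from
$$\mathbb E\rho([u])^s\le m^{\psi_u(s)}\qquad(0<s\le1),\tag{5.1}$$
which holds by subadditivity of $t\mapsto t^s$. Rational $s$ suffice. ∎

By Proposition 5.1,
$$N(x_{|n})\to\infty\quad\Longrightarrow\quad\log N(x_{|n})=\psi_{x_{|n}}(0)+o(n).\tag{5.2}$$

**Lemma 5.6.** *Almost surely, whenever $N(x_{|n})\to\infty$ and $\psi_r(0)>0$ on $\mathcal R(x)$, there is $r\in\mathcal R(x)$ such that $\limsup-\frac1n\log\rho([x_{|n}])\le A(r)$ along any subsequence with $r(x_{|n})\to r$.*

*Proof.* Let $s_*=\sup\{s\in[0,1):\min_{\mathcal R(x)}g_r(s)>0\}$. Then $s_*>0$, and $(r,s_*)$ is optimal for some $r\in\mathcal R(x)$.

Take a rational $s\in(0,s_*)$ and $k=\lceil\delta n\rceil$. By (5.2), $\log N(x_{|k})\ge g_{x_{|k}}(s)-o(n)$. Also $g_{x_{|k'}}(s)\ge ck'$ for some $c>0$ and all large $k'$. So Proposition 5.2 applies with $s_l\equiv s$ and any $\varepsilon<c\delta$. It gives
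$$\log\rho([x_{|n}])\ge-b_{x_{|n}}(s)-O(\delta n).$$
Let $\delta\to0$ and $s\to s_*$. ∎

### 5.2. A general construction

Suppose that some cells are declared to be *sites*, the sites of generation $n$ being determined by $\mathcal F_n$. A *rule* of length $\ell$ and multiplicity $J\in\mathbb N$ attaches to each site $(u,v)$ of generation $n$ a set of *successors*, subject to three conditions.

- The successors are sites of generation $n+\ell$ that descend from $(u,v)$ and lie in distinct columns.
- They are determined by $\mathcal F_n$ and the $W(u',v')$ such that $u$ is a prefix of $u'$ and $|u'|<n+\ell$.
- Given $\mathcal F_n$, their expected number is at least $J+1$.

The *rate* of the rule is $\ell^{-1}\log J$.

**Lemma 5.7.** *Fix a countable family of rules. Almost surely on the event that there are infinitely many sites, the following holds for every sequence $(R_j)$ from this family. Let $d$ be the lower limit of its rates. There are a probability measure $\lambda$ on $\Sigma$ vanishing on sets of dimension less than $d$, generations $n_t\uparrow\infty$ with $n_{t+1}/n_t\to1$, and indices $j(t)\to\infty$, with this property. For $\lambda$-almost every $x$ there are sites $c_t$ in the columns $x_{|n_t}$ such that $c_{t+1}$ is a successor of $c_t$ under $R_{j(t)}$, and*
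$$m^{-o(n_t)}Q(c_t)\le\rho([x_{|n_t}])\le m^{o(n_t)}Z(x_{|n_t}).\tag{5.3}$$

*Proof.* Call *packet* a set of $n^2$ sites of generation $n$ in distinct columns. Given $\mathcal F_n$, sites in distinct columns have independent sets of successors.

*Packets exist.* Iterate one rule from a site. Each site has at least two successors with conditional probability at least $m^{-\ell}$. So the population reaches any prescribed size with probability bounded below. From a large size, Hoeffding's inequality shows that with probability at least $1/2$ it grows by a factor $3/2$ at every later step. By Lévy's zero-one law, infinitely many generations contain a packet. Choose measurably one *initial* packet in each of them.

*Programmes.* Enumerate the rules. A rule is *available* at generation $n$ if its index is at most $n$ and $m^\ell\le n^{1/4}$. A *programme* consists of a starting generation and a finite sequence of rules. Each rule must be available when it is applied, and the rule may change at most once in each range $[2^a,2^{a+1})$ of generations. There are $n^{O(\log n)}=m^{o(n)}$ programmes ending at generation $n$.

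Apply an available rule to a packet of generation $n$. By Hoeffding's inequality it produces at least $(J+\frac12)n^2$ successors, except with conditional probability at most $e^{-n^{3/2}/2}$. For large $n$ this exceeds $J(n+\ell)^2$. We then form $J$ disjoint packets of generation $n+\ell$, in lexicographic order.

Run every programme in this way from its initial packet, if there is one. A programme has at most $m^n$ packets at generation $n$. By the Borel–Cantelli lemma, no failure occurs beyond some random generation.

*Masses.* Call a site $c$ in a column $u$ of length $n$ *$\varepsilon$-bad* if $0<Y(c)<m^{-\varepsilon n}$ or $\rho([u])>m^{\varepsilon n}Z(u)$. By (2.3) and Markov's inequality, this has conditional probability $O(m^{-2\delta n})$ given $\mathcal F_n$, for some $\delta=\delta(\varepsilon)>0$. Hence almost surely, for large $n$, every programme ending at $n$ has a proportion at most $m^{-\delta n}$ of $\varepsilon$-bad sites.

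*The measure.* Given $(R_j)$, start from a late initial packet, and pass from $R_j$ to $R_{j+1}$ as soon as this is allowed. After $t$ steps there are $J_1\cdots J_t$ packets of generation $n_t$, and they occupy disjoint sets of columns. Distribute unit mass equally among these columns, and let $\lambda$ be a weak limit point.

Each column of step $t$ has $\lambda$-mass at most $(J_1\cdots J_t)^{-1}$. So $\lambda$ has lower local dimension at least $d$ everywhere. The $\varepsilon$-bad columns of step $t$ have total mass at most $n_t^2m^{-\delta n_t}$, which is summable. Each $x\in\operatorname{supp}\lambda$ determines a chain $(c_t)$, and $Y(c_t)>0$ because $c_t$ has descendants in every generation. This proves (5.3). ∎

### 5.3. The bound by $f_2$

Let every cell be a site. Let $U$ be an open rational box and $d'>0$ a rational number such that $\min(h,h+G)>d'$ at some point of $U$. We build a rule of rate at least $d'$ whose successors have relative type in $U$.

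Apply Cramér's theorem to the mean measure of the types of first generation cells. Its function $J$ is $h+G$. Shrinking $U$ and selecting one frequency vector, we find $d''>d'$, a length $\ell$ and a class $\mathcal W\subset I^\ell$ of words with the same frequencies, such that
$$\#\mathcal W\cdot\min(1,\eta)\ge m^{\ell d''}.$$
Here $\eta$ is the expected number of cells with type in $U$ in any one column of $\mathcal W$.

For a column in $\mathcal W^t$, let $X_t$ count the cells whose $t$ successive blocks all have type in $U$. This is a branching process with offspring mean $\eta$ and offspring at most $m^\ell$. Hence
$$\frac{\mathbb EX_t^2}{(\mathbb EX_t)^2}\le1+\sum_{j<t}m^{2\ell}\eta^{-j-2}\le Ct\min(1,\eta)^{-t}.$$
So the expected number of columns with $X_t>0$ is at least $m^{t\ell d''}/(Ct)$. For large $t$, choosing one such cell in each of these columns gives the rule.

Now let $A(r)\ge\alpha$ and $d=h(r)+G(r,\alpha)\ge0$. The concave function $\min(h,h+G)$ equals $d$ at $(r,\alpha)$ and $D_0>0$ at $(p,D)$. So we can choose rules whose boxes shrink to $(r,\alpha)$ and whose rates have lower limit at least $d$.

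Apply Lemma 5.7. For $\lambda$-almost every $x$ we get $r(x_{|n})\to r$, and the upper local dimension of $\rho$ at $x$ is at most $\alpha$.

Since $\alpha\le-\psi_r'(0)$, we have $\sup_{a\le\alpha-\varepsilon}G(r,a)<G(r,\alpha)$. By Lemma 5.5(2), $X(\{r\}\times[-C_0,\alpha-\varepsilon])$ is $\lambda$-null. Thus $M(x_{|n})\le m^{-n\alpha+o(n)}$ for $\lambda$-almost every $x$.

Choose $s\in(0,1]$ with $-\psi_r(s)/s\ge\alpha-\varepsilon$. Proposition 5.3 gives $Z(x_{|n})\le m^{-n(\alpha-\varepsilon)+o(n)}$. By (5.3), $\lambda$ is carried by $E(\alpha)$. So $E(\alpha)$ is non-empty and has dimension at least $d$.

### 5.4. The bound by $f_1$

If $\psi_r(0)=0$, then $G(r,A(r))=0$ and Section 5.3 applies. So suppose that $\psi_r(0)>2\varepsilon>0$, with $\varepsilon$ rational.

Some letter $i$ has $\mathbb EN_i>1$. By Lévy's law, there is a word $w$ such that $N(wi^n)$ grows exponentially. By Hoeffding's inequality and a union bound, almost surely for large $n$, every $u\in I^n$ with $N(u)\ge n^2$ satisfies
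$$N(uj)\ge m^{\psi_j(0)-\varepsilon}N(u)\qquad(j\in I).$$
Fix such a word $u$, with $n$ large.

Consider the $y\in I^{\mathbb N}$ with frequencies $r$ and $\psi_{y_{|k}}(0)\ge2\varepsilon k$ for all $k$. They have positive measure for the Bernoulli measure with weights $r$. By induction they satisfy $N(uy_{|k})\ge m^{\varepsilon k}n^2\ge(n+k)^2$. By Lemma 5.6, the upper local dimension of $\rho$ at $uy$ is at most $A(r)$.

By Lemma 5.5(3), with $(r,s)$ optimal, the lower local dimension is at least $A(r)$ for almost all of these $y$. Hence $\dim_HE(A(r))\ge h(r)$.

### 5.5. The bound by $\Theta_k^*$

For $k\in\mathcal K$ we define sites, rules, and a concave upper semicontinuous function $\phi$ such that
$$\sup_a(\phi(a)-qa)\ge-\Theta_k(q)\qquad(q\in\mathbb R).\tag{5.4}$$
By duality, (5.4) implies $\phi\ge\Theta_k^*$ and $\sup\phi\ge-\Theta_k(0)$.

*The case $k=0$.* Define measures on $\mathbb R$ by
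$$\Lambda_n=\mathbb E\sum_{|u|=n,\ u_1\in I_0}z^{N(u)-1}\sum_v\delta_{-\log Q(u,v)}.$$
Under a letter of $I_0$, the other $N(u)-1$ cells of a column have no child with probability at least $z^{N(u)-1}$. Hence $\Lambda_{n+n'}\ge\Lambda_n*\Lambda_{n'}$. It follows that
$$\phi(a)=\inf_{\varepsilon>0}\sup_n\tfrac1n\log\Lambda_n\big((n(a-\varepsilon),n(a+\varepsilon))\big)$$
is concave and upper semicontinuous. Cramér's theorem, applied to each $\Lambda_n$, gives (5.4).

Fix $K\ge m$, and let the sites be the cells in columns with $N(u)\le K$. On $\Omega_0$ there are infinitely many sites for some $K$. Fix $i_0\in I_0$, a large constant $C$ and a rational open interval $U$. Given a site $c$ and a word $w\in I^n$ with $w_1\in I_0$, require that:

- the other cells in the column of $c$ have no child under $w_1$;
- exactly one descendant $c'$ of $c$ along $w$ has children under $i_0$;
- the relative exponent of $c'$ lies in $U$, and the relative weights of these children lie in $[1/C,C]$.

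When this happens, one of these children is a successor. The expected number of successors is at least a constant times $\Lambda_n(nU)$. Replace $n$ by a large multiple. We obtain a rule of rate at least $d'$ whenever $\phi>d'>0$ somewhere in $U$. Its successors have relative exponent as close to $U$ as we wish, and $Z\le mC^2Q$ at each of them.

*The case $k=\kappa<\infty$.* The sites are the cells in columns $u\in I_1^n$ with $N(u)=k$. Let $\Lambda_i$ be the law of $-\log\sum_jW_{i,j}$ restricted to $\{N_i=1\}$. Let $J$ be the Cramér function of $\sum_{i\in I_1}\Lambda_i^{\otimes k}$. It is symmetric and concave, with compact upper level sets. Put
$$\phi(a)=\max\{J(a_1,\dots,a_k):a=a_1\le a_2,\dots,a_k\}.$$
For $q\ge0$, symmetry gives $\sup_a(\phi(a)-qa)=\sup(J-qa_1)=-\Theta_k(q)$. For $q\le0$, symmetry and concavity give
$$\sup_a\big(J(a,\dots,a)-qa\big)=\sup\Big(J-\frac qk\sum_la_l\Big)=-\Theta_k(q).$$
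So (5.4) holds.

The rule attached to $U$ keeps the words of $I_1^n$ along which none of the $k$ cells branches, the line of the site has relative exponent in $U$, and the other lines have relative exponent above $\inf U$. By Cramér's theorem, for large $n$ it has rate at least $d'$ whenever $\phi>d'>0$ somewhere in $U$.

*Conclusion.* Suppose that $\Theta_k^*(\alpha)>0$, or that $\Theta_k^*(\alpha)=0$ and $\Theta_k(0)\ne0$. In both cases $\Theta_k(0)<0$. By concavity of $\phi$, we can choose rules whose intervals shrink to $\alpha$ and whose rates have lower limit at least $\Theta_k^*(\alpha)$. In Lemma 5.7, both $Q(c_t)$ and $Z(x_{|n_t})$ are then $m^{-n_t\alpha+o(n_t)}$. By (5.3), $\lambda$ is carried by $E(\alpha)$. This completes the lower bound.

## 6. Proof of Theorem 3.1: Upper bound

**Lemma 6.1.** *Suppose that $\psi_r(0)\le0$ for some $r\in\mathcal P$. Then $\Omega_0$ holds almost surely on $\{\mu\ne0\}$. If moreover $I_0\ne\emptyset$, every such $r$ satisfies*
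$$h(r)+\psi_r(q)\le-\Theta_0(q)\qquad(q\in\mathcal D),$$
*and therefore $h(r)+G(r,\cdot)\le\Theta_0^*$.*

*Proof.* Some $i\in I$ has $\mathbb EN_i\le1$. If $N_i\equiv1$, then $\Omega_0$ is certain. Otherwise $N(ui^t)$ eventually vanishes for every $u$. From any positive state, a step into $[1,m]$ is at least $\mathbb P(N_i>0)$ times as likely as a step to $0$. So $[1,m]$ is visited with probability bounded below, and Lévy's law gives the first claim.

Let $F_i$ be the generating function of $N_i$. Given $u\in I^n$, set $z_n=z$ and $z_{k-1}=F_{u_k}(z_k)$. Following the ancestral line of $v$, we get
$$\mathbb E\Big(z^{N(u)-1}\sum_vQ(u,v)^q\Big)=\prod_{k=1}^n\mathbb E\Big(z_k^{N_{u_k}-1}\sum_jW_{u_k,j}^q\Big)\ge m^{\psi_u(q)}{\prod_k}'z_k^m.$$
The last product omits the letters with $N_i\equiv1$. It suffices to find $m^{nh(r)-o(n)}$ words, with frequencies tending to $r$, for which all $z_k\ge z$ and this product is $m^{-o(n)}$. Indeed, prefixing a letter of $I_0$ then costs a constant factor.

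Suppose that $\psi_r(0)<0$. Take the typical words such that $\sum_{l>k}\psi_{u_l}(0)\le-c(n-k)$ for all $k$. For small $c>0$, their probability under $r^{\otimes n}$ is bounded below. They satisfy $1-z_k\le(1-z)m^{-c(n-k)}$, which is enough. If some letter has $\mathbb EN_i<1$, the case $\psi_r(0)=0$ follows by continuity.

In the remaining case, $r$ is carried by letters with $\mathbb EN_i=1$. For these, $F_i(t)>t$ on $[0,1)$ unless $N_i\equiv1$. So $z_k\ge z$, and for each $\delta>0$ only boundedly many factors of the product have $z_k<1-\delta$. ∎

Let $\alpha>0$. The value $\alpha=0$ is treated in Section 7.2, and $E(\alpha)$ is empty for $\alpha<0$. We divide $E(\alpha)$ into four parts and show that each has dimension at most $f(\alpha)$.

**Case 1: $\liminf N(x_{|n})<\infty$, and $x_{k+1}\in I_0$ for some $k$.** Then $0\in\mathcal K$. For some $K$ we have $N(x_{|n})\le K$ infinitely often. For such an $n$, let $n'=n+o(n)$ be the next regular time. Since $N(x_{|n'})=m^{o(n)}$, the column $x_{|n'}$ contains a cell of weight $m^{-n\alpha+o(n)}$.

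Fix a cell $c$ of generation $k$, a rational open interval $U\ni\alpha$ and a rational $\varepsilon>0$. Count the descendants $c'$ of $c$, of generation in $[n,(1+\varepsilon)n]$, whose column $u$ satisfies:

- $u_{k+1}\in I_0$;
- $c$ has at most $K$ descendants in column $u_{|n}$;
- $-\frac1n\log(Q(c')/Q(c))\in U$.

For $q\in\mathcal D$, their expected number is $O(m^{n(q\alpha-\Theta_0(q)+O(\varepsilon+|U|))})$. The first moment bound applies simultaneously to these countably many counts. Covering $x$ by the corresponding columns gives the bound $\Theta_0^*(\alpha)$.

**Case 2: $\liminf N(x_{|n})<\infty$ and $x\in I_1^{\mathbb N}$.** The sequence $N(x_{|n})$ is non-decreasing, so it equals some $k\ge\kappa$ for $n\ge n_0$. If $\#I_1=1$, then $x$ is a fixed constant sequence, and almost surely this forces $k=1$. So in all cases Proposition 5.4 gives $M(x_{|n})=m^{-n\alpha+o(n)}$ at regular times.

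Let $Q_1,\dots,Q_k$ be the weights of the $k$ lines relative to generation $n_0$. Then
$$(\max_lQ_l)^q\le\sum_lQ_l^q\quad(q\ge0),\qquad(\max_lQ_l)^q\le\prod_lQ_l^{q/k}\quad(q\le0).$$
Sum over the continuations in $I_1^{n-n_0}$ along which no line branches. The expectation is $O(m^{-n\Theta_k(q)})$. The covering argument of Case 1 gives the bound $\Theta_k^*(\alpha)\le\Theta_\kappa^*(\alpha)$.

In the last two cases $N(x_{|n})\to\infty$, so that $\mathcal R(x)\subset\mathcal P_+$ by (5.2).

**Case 3: $\psi_r(0)=0$ for some $r\in\mathcal R(x)$.** Along regular times with $r(x_{|n})\to r$, we have $N(x_{|n})=m^{o(n)}$. So $x\in X(\{(r,\alpha)\})$. If $I_0\ne\emptyset$, Lemmas 5.5(2) and 6.1 give $0\in\mathcal K$ and the bound $\Theta_0^*(\alpha)$.

If $I_0=\emptyset$, then $r$ is carried by letters with $N_i\equiv1$. Choose $K$ cells in one column, and from each follow the first child at every step. For a fixed word, the logarithms of the weights perform $K$ independent random walks whose steps have exponential moments. If $K=K(\varepsilon)$ is large, the probability that all of them lie $\varepsilon n$ below their mean at time $n$ is $O(m^{-2n})$.

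A union bound over words, together with $N(x_{|n})\to\infty$, gives $M(x_{|n})\ge m^{n\psi_r'(0)-o(n)}$ along our subsequence. Since $V_n$ is the whole column, $\alpha\le-\psi_r'(0)=A(r)$. Lemma 5.5(2) now gives the bound $f_2(\alpha)$.

**Case 4: $\psi_r(0)>0$ on $\mathcal R(x)$.** The points for which $A$ takes the value $\alpha$ on $\mathcal R(x)$ have dimension at most $f_1(\alpha)$, by Lemma 5.5(1). For the other points, Lemma 5.6 and the connectedness of $\mathcal R(x)$ give $A>\alpha$ on $\mathcal R(x)$. We claim that
$$\liminf_n-\tfrac1n\log M(x_{|n})\le\alpha.\tag{6.1}$$

Otherwise $M(x_{|k})\le Cm^{-k(\alpha+\varepsilon)}$ for all $k$. Let $r$ maximize $A$ on $\mathcal R(x)$, and let $(r,s)$ be optimal, so that $s>0$. Every $r'\in\mathcal R(x)$ satisfies $-\psi_{r'}(s)/s\le A(r)$, with equality for $r'=r$. Hence, along regular times with $r(x_{|n})\to r$, uniformly in $k\le n$,
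$$\big(\psi_{x_{|n}}(s)-\psi_{x_{|k}}(s)\big)/s\le-(n-k)A(r)+o(n).$$
Proposition 5.3 gives $Z(x_{|n})\le m^{-n\min(A(r),\alpha+\varepsilon)+o(n)}$. This contradicts Proposition 5.4, and proves (6.1).

Thus $x\in X(C)$, where $C=\{(r,a):-C_0\le a\le\alpha\le A(r)\}$. Since $G(r,\cdot)$ is non-decreasing on $(-\infty,A(r)]$, Lemma 5.5(2) gives the bound $f_2(\alpha)$. ∎

## 7. Proofs of Theorem 3.2 and Corollary 3.3

### 7.1. Lower bound for the $L^q$-spectrum

For $q\le s\le1$ we argue as in [BF]. Jensen's inequality and (5.1) give $\mathbb E\rho([u])^q\le m^{q\psi_u(s)/s}$. We sum over $u$ and apply the first moment bound.

For $q>1$, Proposition 5.3 with $s=1$ gives
$$\sum_{|u|=n}\rho([u])^q\le m^{o(n)}\Big(\sum_{k\le n}m^{-(n-k)\tau_\nu(q)}\sum_{|u|=|v|=k}Q(u,v)^q+\sum_{|u|=|v|=n}\mu([u]\times[v])^q\Big).$$
Use $\sum t_j^q\le(\sum t_j^s)^{q/s}$, with $s=1$ or with $s\in(1,q]$ such that $T(s)>0$. By the first moment bound, the two sums over cells are at most $m^{-k\tau_\mu(q)+o(n)}$ and $m^{-n\tau_\mu(q)+o(n)}$. Hence, almost surely for all rational $q>0$,
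$$\liminf_n\tau_{\rho,n}(q)\ge\tau(q).\tag{7.1}$$

### 7.2. The exponents $\alpha\le D_0$

Consider the convex set $\mathcal T'$ of triples $(r,a,y)$ with $y\le G(r,a)$. On it define
$$\beta=a-y^+,\qquad d=h(r)-y^-.$$
The subset $\mathcal T=\{d\ge0\}=\{h(r)+y\ge0\}$ is convex. It is compact because $0$ is interior to $\mathcal D$. The triple $t_1=(p,D,D-h(p))$ has $\beta=d=D_0$.

**Lemma 7.1.** *For each triple in $\mathcal T$ there is $\alpha'\le\beta$ with $\max(f_1,f_2)(\alpha')\ge d$.*

*Proof.* If $a\le A(r)$, then $y\le0$ and $f_2(a)\ge d$. Otherwise take $\alpha'=A(r)<a$.

If $\psi_r(0)<0$, then $y\le\psi_r(0)=G(r,\alpha')<0$. So $\beta=a$ and $f_2(\alpha')\ge d$.

If $\psi_r(0)\ge0$, then $f_1(\alpha')\ge h(r)\ge d$. When $y>0$ we also have $-\psi_r(s)/s\le a-y/s\le\beta$ for $s\in(0,1]$, so $\alpha'\le\beta$. ∎

Let $F=\max(T^*,\tau_\nu^*)$. The function $F(a)-a$ is non-positive, is non-decreasing on $(-\infty,D_0]$, and vanishes at $D_0$.

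We have $f\le F$ on $(-\infty,D_0]$. Indeed $f_2\le T^*$ and $\Theta_k^*\le T^*$. Moreover, if $r\in\mathcal P_+$ and $A(r)=\alpha\le D_0$, then $-\psi_r(1)\le\alpha$, so that $h(r)\le\tau_\nu^*(-\psi_r(1))\le\tau_\nu^*(\alpha)$.

Conversely, let $\alpha\le D_0$ and $F(\alpha)\ge0$. There is a triple in $\mathcal T'$ with $\beta\le\alpha$ and $d-\beta=F(\alpha)-\alpha$.

- If $F(\alpha)=T^*(\alpha)$, take $(r,\alpha,G(r,\alpha))$ with $r$ maximizing $h+G(\cdot,\alpha)$.
- If $F(\alpha)=\tau_\nu^*(\alpha)$, take $(r,-\psi_r'(1),g_r(1))$ with $-\psi_r(1)=\alpha$ and $h(r)=\tau_\nu^*(\alpha)$.

Move this triple towards $t_1$ until $\beta=\alpha$. The function $d-\beta=h(r)+y-a$ is concave and vanishes at $t_1$, so the new triple has $d\ge F(\alpha)$. Lemma 7.1 gives $\alpha'\le\alpha$ with
$$F(\alpha')\ge\max(f_1,f_2)(\alpha')\ge F(\alpha).$$
This forces $\alpha'=\alpha$. Hence
$$f(\alpha)=\max(f_1,f_2)(\alpha)=F(\alpha)\qquad\text{if }\alpha\le D_0\text{ and }F(\alpha)\ge0.\tag{7.2}$$

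We can now finish Theorem 3.1 at $\alpha=0$. By (2.1) with $q=1$, $\dim_HE(0)\le0$. If $E(0)\ne\emptyset$, then (2.1) and (7.1) give $\tau_\mu(2)\le0$. So $T\le0$ on $\mathbb R$, that is, $T^*(0)=0$. By (7.2), $f(0)=0$, as required.

Part (2) of Theorem 3.2 follows from Theorem 3.1, (7.2) and the inequality $f\le F$.

Let $q\ge1$. For $\alpha>D_0$ we have $q\alpha-F(\alpha)\ge(q-1)D_0=qD_0-F(D_0)$. So (2.1), part (2) and (2.2) give
$$\limsup_n\tau_{\rho,n}(q)\le\min\{q\alpha-F(\alpha):F(\alpha)\ge0\}=\tau(q).$$

### 7.3. The range $0<q\le1$

Let $\sigma(q)=\min_{\mathcal T}(q\beta-d)$. By Lemma 7.1, Section 5 and (2.1), $\limsup\tau_{\rho,n}(q)\le\sigma(q)$ for $q>0$. For $0\le q\le1$, the function
$$q\beta-d=\max_{q\le\theta\le1}\big(qa-h(r)-\theta y\big)$$
is convex on $\mathcal T'$. For $0<q\le1$, the minimax theorem shows that its infimum over $\mathcal T'$ is
$$\max_{q\le\theta\le1}\min_r\big(-\theta\psi_r(q/\theta)-h(r)\big)=\tau(q).$$

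This is also its infimum over $\mathcal T$. To see this, note that the convex function $qa-h(r)-y$ is minimal at the triple $t_q$ given by $r_i=m^{\psi_i(q)+T(q)}$, $a=-\psi_r'(q)$ and $y=g_r(q)$. At $t_q$ we have $h+y=qT'(q-)-T(q)\ge D>0$. Move a triple with $h+y<0$ towards $t_q$ until $h+y=0$. At both ends $y\le0$, so $q\beta-d=qa-h-y$, and this quantity has not increased.

Thus $\sigma=\tau$ on $(0,1]$. With (7.1) and the concavity of $\tau_{\rho,n}$, this proves part (1). By continuity, $\sigma(0)=\tau_\rho(0)$.

For $q\in[0,1]$, the superdifferential $\partial\sigma(q)$ is the convex hull of the values of $\beta$ at the minimizers. The minimizers form a convex set and $\beta$ is continuous, so each point of $\partial\sigma(q)$ is such a value. Also $D_0\in\partial\sigma(1)$.

Hence for each $\alpha\in[D_0,\tau'(0+)]$ there are $q\in[0,1]$ and a triple in $\mathcal T$ with $\beta=\alpha$ and $d=q\alpha-\sigma(q)\ge\tau_\rho^*(\alpha)$. Lemma 7.1 gives $\alpha'\le\alpha$ such that
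$$\tau_\rho^*(\alpha')\ge\dim_HE(\alpha')\ge d\ge\tau_\rho^*(\alpha).$$
Where it is finite, $\tau_\rho^*$ is strictly increasing on $(-\infty,\tau'(0+)]$. So $\alpha'=\alpha$, and part (3) follows. ∎

### 7.4. Proof of Corollary 3.3

Here $\tau'(1+)=D_0$, so only $\alpha<D_0$ remains. Let $\alpha=\tau'(q\pm)$ with $q>1$. One of $\tau_\mu,\tau_\nu$ has value $\tau(q)$ and derivative $\alpha$ at $q$. So $F(\alpha)=q\alpha-\tau(q)=\tau_\rho^*(\alpha)$. The equality extends to $\tau'(\infty)$ by upper semicontinuity of $F$. Below that point, $E(\alpha)$ is empty and $\tau_\rho^*=-\infty$.

Let $\tau'(q+)<\alpha<\tau'(q-)$. Then $\tau_\mu(q)=\tau_\nu(q)$, and $\alpha$ differs from both derivatives at $q$. Therefore $\dim_HE(\alpha)<q\alpha-\tau(q)=\tau_\rho^*(\alpha)$. ∎

## 8. Proof of Theorem 3.4

By concavity it suffices to treat a fixed $q<0$. Section 5.4 and (2.1) give $\limsup\tau_{\rho,n}(q)\le\tau_1(q)$.

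### 8.1. Columns with many cells

Fix a real number $t<\tau_1(q)$, and $\eta>0$. For $u\in I^n$ with $N(u)\ge m^{\eta n}$, let $k(u)$ be the least $k$ such that $N(u_{|l})\ge m^{\eta n}$ for all $l\in[k,n]$. Then $N(u_{|k(u)})\le m^{\eta n+1}$. We claim that, uniformly in $k\le n$ and $w\in I^k$,
$$\sum_{u:\ k(u)=k,\ u_{|k}=w}\rho([u])^q\le\underline M(w)^q\,m^{-(n-k)t+o(n)}.\tag{8.1}$$
The proof uses increasing parameters $s_l$, as in the generalized random energy model [DG].

By compactness, there is $\theta>0$ such that $qb_r(s)-h(r)>t$ whenever
$$g_r(s)\ge-\theta,\quad\text{and either }g_r(s)\le\theta\text{ or }s\ge1-\theta.\tag{8.2}$$
Choose an integer $L\ge1/\theta$ such that each $g_i$ varies by at most $\theta$ on intervals of length $1/L$.

Put $k_0=k$ and $k_L=n$. For $1\le j<L$, let $k_j$ minimize $k'\mapsto g_{u_{|k'}}(j/L)$ over $[k_{j-1},n]$. Take $s_l=j/L$ on the block $B_j=(k_j,k_{j+1}]$, and let $r^j$ be the frequency vector of this block. Empty blocks are ignored.

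For $j\ge1$, the partial sums of $g_{u_l}(s_l)$ over $B_j$ are non-negative. Over $B_0$ they are at least $-o(n)$, by Proposition 5.1. For $j<L-1$, the choice of $k_{j+1}$ gives $g_{r^j}((j+1)/L)\le0$. So $(r^j,j/L)$ satisfies (8.2), except possibly when $j=0$ and $|B_0|=o(n)$.

Proposition 5.2 applies with any $\varepsilon<\eta$, and gives
$$\rho([u])^q\le\underline M(w)^q\,m^{-\sum_j|B_j|(t+h(r^j))+o(n)}.$$
There are polynomially many choices of $(k_j,r^j)_j$, and each corresponds to at most $m^{\sum|B_j|h(r^j)}$ words. This proves (8.1).

Suppose that $\{\mu\ne0\}\setminus\Omega_0$ has positive probability. By Lemma 6.1, all $\psi_i(0)$ are positive, which gives the second expression for $\tau_1$. On this event, Proposition 5.1 gives $N(u)\ge m^{c|u|}$ for all long non-empty columns. So $k(u)=O(\eta n)$, and (8.1) gives $\tau_\rho(q)\ge t-O(\eta)$. Part (1) follows.

### 8.2. Columns with few cells

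Under the assumptions of part (2), choose $i_0$ such that $N_{i_0}$ takes both values $0$ and $1$. Prefixing $i_0$ with a single child shows that, for $s\in\mathcal D$,
$$\mathbb E\sum_{|u|=j,\ N(u)\le K}\ \sum_vQ(u,v)^s\le C_{K,s}\,m^{-j\Theta_0(s)}.\tag{8.3}$$
If $\Theta_0(0)>0$, it follows that $\Omega_0$ is null. So assume $\Theta_0(0)<0$.

*Lower bound.* Take $K\ge2$ from Proposition 5.1 with $\varepsilon=\eta$. Let $|u|=k\le n$ and $1\le N(u)\le m^{\eta n+1}$. If $j$ is the last index with $N(u_{|j})<K$, then $|\sum_{l=j+1}^k\psi_{u_l}(0)|\le3\eta n$. So either $k-j\le\sqrt\eta\,n$, or the frequency vector of this suffix satisfies $|\psi_r(0)|\le3\sqrt\eta$.

Use (8.3) for the prefix, and Lemma 6.1 with compactness for the suffix. The first moment bound gives, for large $n$ and all $k\le n$,
$$\sum_{|u|=k,\ N(u)\le m^{\eta n+1}}\ \sum_vQ(u,v)^s\le m^{-k\Theta_0(s)+\delta(\eta)n},$$
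where $\delta(\eta)\to0$ as $\eta\to0$. If $-\gamma<s<0$, the same bound holds with $\mu([u]\times[v])$ in place of $Q(u,v)$.

For $q\le s<0$, raise these bounds to the power $q/s$. The first, combined with (8.1), controls the columns with $N(u)\ge m^{\eta n}$. The second controls the other columns. Hence $\tau_\rho(q)\ge\min(t,q\Theta_0(s)/s)$. The value $s=-\gamma$ follows by continuity from the right, and $s\notin\mathcal D$ is trivial.

*Upper bound.* Let $d=\Theta_0^*(\alpha)>0$. Section 5.5 and (2.1) give $\tau_\rho(q)\le q\alpha-d$. When $\gamma<\infty$, we show that also $\tau_\rho(q)\le q(\alpha+d/\gamma)$.

Iterate a single rule from the case $k=0$ of Section 5.5, requiring exactly one child at the last step. By the proof of Lemma 5.7, for all large $n$ in an arithmetic progression with fixed difference $\ell$, at least $m^{n(d-\varepsilon)}$ columns consist of one cell of weight at most $m^{-n(\alpha-\varepsilon)}$.

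For $\gamma'>\gamma$ there is a deterministic sequence $y_j\to0$, which we may take as sparse as we wish, with $\mathbb P(0<Y\le y_j)\ge y_j^{\gamma'}$. Let $n$ be within $\ell$ of $\gamma'|\log y_j|/(d-2\varepsilon)$. The probability that the above columns exist at generation $n$, and that none of their cells has $0<Y\le y_j$, is at most $\exp(-cm^{\varepsilon n})$. By the Borel–Cantelli lemma,
$$\tau_\rho(q)\le q\big(\alpha-\varepsilon+(d-2\varepsilon)/\gamma'\big).$$
Let $\varepsilon\to0$ and $\gamma'\to\gamma$. Formula (2.2), with $\theta_0=\max(1,|q|/\gamma)$, completes the proof. ∎

## 9. Uniform estimates

**Proof of Proposition 5.1.** The argument is that of [BB, Lemma 4.2]. Let $S_j$ be a sum of $j$ independent copies of $N_i$, and let $a=3/\varepsilon$. We have $S_j\le mj$, and $\mathbb P(S_j\le j\mathbb EN_i/2)$ decays exponentially. Hence
$$\mathbb E\big((S_j/j\mathbb EN_i)^{\pm a};S_j>0\big)\to1.$$
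Choose $K$ so that these expectations are at most $m$ for $j\ge K$. By successive conditioning and Markov's inequality, a given triple $(u,k,k')$ violates the claim with probability at most $2m^{n-a\varepsilon n}=2m^{-2n}$. This is summable over all triples and all $n$. ∎

**Proof of Proposition 5.2.** Let $\delta=\varepsilon/4$. Given $w\in I^\ell$ and $s_1,\dots,s_\ell\in S$, call a cell of column $w$ *good* if $\log Q\ge\sum_l\psi_{w_l}'(s_l)-\delta\ell$.

Tilt the $l$-th step by the power $s_l$. Under the tilted law, the logarithms $\zeta_l$ of the successive weights are independent, with means $\psi_{w_l}'(s_l)$ and bounded variances. The expected number of good cells is
$$\widetilde{\mathbb E}\big(m^{\sum_l(\psi_{w_l}(s_l)-s_l\zeta_l)};\ \text{good}\big).$$
Apply Chebyshev's inequality to $\sum\zeta_l$ and $\sum s_l\zeta_l$. For a fixed large $\ell$, this expectation is at least $2m^{\sum g_{w_l}(s_l)-2\delta\ell}$, uniformly in $w$ and $(s_l)$.

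Now fix $u$, $k$ and $(s_l)$. Cut $(k,n]$ into blocks of length $\ell$ and a shorter remainder. Let $X_t$ count the descendants, after $t$ blocks of $u$, of the cells of column $u_{|k}$ that are good in each block. On $\{X_t\ge n^2\}$, Hoeffding's inequality gives
$$X_{t+1}\ge X_t\,m^{\sum g_{u_l}(s_l)-2\delta\ell},$$
the sum being over the next block, except with conditional probability $e^{-cn^2}$.

Each cell counted after the last full block gives $[u]$ a mass at least $c$ times its weight, with probability at least $2c$, for some constant $c>0$. If there are at least $n^2$ such cells, a proportion $c$ of them do so, except with probability $e^{-c'n^2}$.

There are $e^{O(n)}$ choices of $u$, $k$ and $(s_l)$. So almost surely no exception occurs for large $n$. The hypothesis then gives, by induction, $X_t\ge m^{(\varepsilon-2\delta)n}\ge n^2$ for all $t$. Multiplying the number of cells by their weight, we get
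$$\log\rho([u])\ge\log\underline M(u_{|k})+\sum_{l>k}(g_{u_l}+\psi_{u_l}')(s_l)-3\delta n-O(1).\qquad∎$$

**Proof of Proposition 5.3.** Fix a rational $s$, a word $u\in I^n$ and $B\ge1$. Put
$$\widehat Q(u_{|k},v)=Q(u_{|k},v)^s\,m^{-\psi_{u_{|k}}(s)}.$$
For $k\le n$, let $X_k$ be the sum of $\widehat Q$ over those cells of column $u_{|k}$ for which $\widehat Q\le B$ at the cell and at all its ancestors. Let $X_{n+1}$ be the sum of $\widehat QY^s$ over the cells counted in $X_n$ that satisfy $\widehat QY^s\le B$.

Given $\mathcal F_{k-1}$, the variable $X_k$ is a sum of independent variables in $[0,mB]$, with total mean at most $X_{k-1}$. For $\xi\in[0,1]$ we have $\mathbb Ee^{t\xi}\le\exp((e^t-1)\mathbb E\xi)$. Also $e^{1/(k+1)}-1\le1/k$. Hence
$$\mathbb E\exp\frac{X_k}{(k+1)mB}\le\mathbb E\exp\frac{X_{k-1}}{kmB}\le\dots\le e.$$
So almost surely, for large $n$, we have $X_n,X_{n+1}\le n^4B$ for all $u\in I^n$ and all $B=m^j$ with $0\le j\le n^2$.

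Take the least such $B$ for which no cell is removed. It exists because weights and masses are at most $m^{C_0n}$. Since $Z(u)^s\le\sum_vQ^s$ and $\rho([u])^s\le\sum_v(QY)^s$, both inequalities follow. They extend to all $s\in(0,1]$ by continuity of $\psi_i(s)/s$. ∎

**Proof of Proposition 5.4.** Fix $\varepsilon\in(0,1)$ and $u\in I^{2n}$. Let $\mathcal G_k$ be generated by the $W(u',v')$ such that $u_{|k}$ is not a prefix of $u'$. For $n\le k<2n$, write
$$\Delta_k=\rho([u_{|k}])-\rho([u_{|k+1}])=\sum_vQ(u_{|k},v)\,\xi_v,$$
$$\xi_v=\sum_{i\ne u_{k+1}}\sum_jW_{i,j}(u_{|k},v)\,Y(u_{|k}i,vj).$$
The weights $Q(u_{|k},v)$ are $\mathcal G_k$-measurable. The $\xi_v$ are i.i.d., independent of $\mathcal G_k$, and $\mathcal G_{k+1}$-measurable. Conditioned to be positive, they have a finite mean and, by (2.3), a finite moment of some order $-c$ with $c\in(0,1)$.

Let $V_k$ be the set of cells of column $u_{|k}$ with $\xi_v>0$. If $\#I_1\ge2$, this is the whole column. Call $k$ *irregular* if $V_k\ne\emptyset$ and
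$$\Delta_k\notin\Big[m^{-\varepsilon n}\max_{V_k}Q,\ m^{\varepsilon n}\sum_{V_k}Q\Big].$$
Conditioning on $\mathcal G_k$ and $V_k$ shows that this event, which belongs to $\mathcal G_{k+1}$, has conditional probability at most $Cm^{-c\varepsilon n}$. So the probability that $R$ times are irregular is at most $(Cnm^{-c\varepsilon n})^R$. Choose $R$ with $Rc\varepsilon>3$. Then almost surely, for large $n$, every $u\in I^{2n}$ has fewer than $R$ irregular times.

Let $x\in E(\alpha)$ with $\alpha>0$, and take $u=x_{|2n}$. Divide $[n,(1+\varepsilon)n)$ into $R$ equal intervals. For large $n$, the mass $\rho([x_{|k}])$ is at least halved over each of them. So each contains a time $k$ with $\Delta_k=m^{-n\alpha+O(\varepsilon n)}$, and one of these $R$ times is not irregular. Letting $\varepsilon\to0$ slowly with $n$ gives the required sequence. ∎

## 10. Final remarks

Theorem 3.4 does not give $\tau_\rho(q)$ for $q<0$ on $\Omega_0$ when $\Theta_0(0)=0$, or when no $N_i$ takes both values $0$ and $1$. Theorem 3.1 does cover these cases.

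For the measure on $[0,1]$, our results describe masses of $m$-adic intervals. For $q>0$ the $L^q$-spectrum is the same with centred balls. We have not studied the level sets defined by centred balls.

## Appendix. Proof of (2.3)

This fact is known; see [L] for sharper results. Condition on $Y>0$ and keep the children with positive mass. Then $Y=\sum_{l\le N'}U_lY_l$, where the $Y_l$ are independent copies of the conditioned variable, independent of $(N',U_1,U_2,\dots)$. We have $\mathbb P(N'\ge2)>0$ because $T(0)<0$, and $U_1$ has a finite negative moment.

Choose $y_0>0$ such that $B=\{N'\ge2,\ U_2Y_2\ge y_0\}$ has positive probability. Follow first children until the copy of $B$ occurs. This gives
$$\mathbb EY^{-c}\le y_0^{-c}\sum_{n\ge0}\mathbb E(U_1^{-c};B^c)^n,$$
which is finite for small $c>0$. ∎
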